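# Harmonic measure on arbitrary domains: computability and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every dimension the Dirichlet problem on an arbitrary bounded domain can be solved in polynomial time with a #P oracle, essentially to the accuracy that the description of the domain allows. This is optimal; the previous general bound was polynomial space. For the Riemann map we close both complexity gaps left by Binder, Braverman and Yampolsky. We also characterize all bounded domains with computable, and with uniformly computable, harmonic measure. This answers a question of Binder, Glucksam, Rojas and Yampolsky.

## 1. Introduction

Fix $d\ge2$. Throughout, $\Omega\subset B(0,1)\subset\mathbb R^d$ is a connected open set, $W$ is Brownian motion, and $\tau$ is its exit time from $\Omega$. The harmonic measure $\omega_x$ is the law of $W_\tau$ when $W_0=x$. Constants $C,c>0$ depend only on $d$.

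### Previous results

**Complexity.** Binder, Braverman and Yampolsky [BBY] studied the Riemann map in two models.

- When the boundary is given by a program, the conformal radius is #P-hard to compute, and can be computed in polynomial space.
- When the boundary is an $N\times N$ bitmap, the problem is at least as hard as Majority, and can be solved in randomized logarithmic space. Binder and Braverman [BB1] later obtained deterministic space $O(\log N\sqrt{\log\log N})$ for the planar Dirichlet problem.

Sharp bounds are known for special domains. The Dirichlet problem on a ball has the complexity of #P [KSZ], and polynomial-time piecewise analytic domains have polynomial-time Riemann maps [R].

For general domains in dimension $d\ge3$, the best bound I know is polynomial space, by simulating a random walk. The walk on spheres does not improve it. That algorithm takes $\mathrm{polylog}(1/\varepsilon)$ steps in the plane and for thick boundaries, but order $\varepsilon^{4/d-2}$ steps in the worst case when $d\ge3$ [BB2].

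**Computability.** Hertling [H] proved that the Riemann map of a simply connected domain is computable exactly when the domain and its boundary are lower computable. For general domains, even a computable boundary does not make harmonic measure computable [BBRY].

Binder, Glucksam, Rojas and Yampolsky [BGRY] showed that computability of $\omega_x$ does not depend on $x$. They also showed that it is weaker than *uniform* computability, which means computability by one algorithm with an oracle for $x$. They characterized uniform computability for two classes of regular domains, and asked whether it forces $\Omega$ to be lower computable.

### New results on complexity

Let $\delta=2^{-m}$. A *picture* of $\Omega$ at resolution $\delta$ is a set $P\subset\delta\mathbb Z^d\cap[-2,2]^d$ such that every point of $\partial\Omega$ is within $d\delta$ of $P$, and every point of $P$ is within $d\delta$ of $\Omega^c$. This includes the pixel descriptions of [BBY]. Put
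$$\tau_r=\inf\{t\ge 0:\operatorname{dist}(W_t,\Omega^c)\le r\},\qquad \eta_x(r)=\mathbb E_x(\tau-\tau_r).$$
For every $\Omega$, $\eta_x(r)\to0$ as $r\to0$. We write $\mathrm{FP}^{\#\mathrm P}$ for deterministic polynomial time with a #P oracle.

**Theorem 1.** *There is an algorithm whose input is $m$ in unary, a dyadic point $x\in\Omega$, and a Boolean circuit for a picture of $\Omega$ at resolution $\delta=2^{-m}$. It uses $O(m^3)$ random bits, runs in polynomial time with an NP oracle, and outputs a point $Y$ such that*
$$\Big|\mathbb Ef(Y)-\int f\,d\omega_x\Big|\le C\big(\delta+\eta_x(3d\delta)^{1/2}\big)$$
*for every 1-Lipschitz $f$. Given also a circuit evaluating $f$ within $\delta$, the integral can be computed to this accuracy in $\mathrm{FP}^{\#\mathrm P}$.*

An error term involving $\eta$ is unavoidable. The grid points within $d\delta$ of $\partial\Omega$ form a picture both of $\Omega$ and of the component of $\{\operatorname{dist}(\cdot,\Omega^c)>\delta/4\}$ containing $x$. The integrals of $|y|^2$ against the two harmonic measures differ by $d\,\eta_x(\delta/4)$.

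A *voxel domain* is a component of the complement of a union of closed dyadic cubes of side $2^{-\ell}$, where the cubes are specified by a circuit.

**Corollary 2.** *For each $d\ge2$, computing $n$ digits of $\int f\,d\omega_x$ for a voxel domain and a 1-Lipschitz $f$ given by a circuit is in $\mathrm{FP}^{\#\mathrm P}$ and is #P-hard. Here $n$ and $\ell$ are in unary.*

Next let $B(0,1/4)\subset\Omega\subset B(0,1)\subset\mathbb C$ be simply connected. Let $\varphi:\Omega\to\mathbb D$ be the conformal map with $\varphi(0)=0$ and $\varphi'(0)>0$. The conformal radius is $1/\varphi'(0)$. We write $\mathrm{TC}^0$ for uniform threshold circuits of constant depth and polynomial size, a subclass of deterministic logarithmic space.

**Theorem 3.** *Let $w\in\Omega$ be dyadic.*

*(a) From a circuit for a picture at resolution $2^{-Cn}$, one can compute $n$ digits of the conformal radius and of $|\varphi(w)|$ in $\mathrm{FP}^{\#\mathrm P}$. The same holds for $\varphi(w)$ if $|\varphi(w)|\le1-2^{-n}$.*

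*(b) From a bitmap of a picture at resolution $1/N$, one can compute in $\mathrm{TC}^0$ the conformal radius and $|\varphi(w)|$ within $CN^{-1/2}$, and $\varphi(w)$ within $CN^{-1/2}/(1-|\varphi(w)|)$.*

*(c) With no restriction on $|\varphi(w)|$, computing $\varphi(w)$ within a small absolute constant is PSPACE-hard for planar voxel domains.*

Parts (a) and (b) match the two lower bounds of [BBY]. So the conformal radius is #P-complete in the first model. In the second model, at accuracy $N^{-a}$ with $0<a<1/2$, it is $\mathrm{TC}^0$-complete. The restriction on $|\varphi(w)|$ in (a) also appears in [BBY], and (c) explains it. Part (a) could also be derived from the planar convergence rate of the walk on spheres.

### New results on computability

Let $\operatorname{cap}$ be capacity relative to $\mathbb B=B(0,3)$. Let
$$\Gamma=\{y\in\partial\Omega:\ \Omega\text{ is not thin at }y\}$$
be the fine boundary of $\Omega$. In the plane $\Gamma=\partial\Omega$, because a planar domain is not thin at any of its boundary points.

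A *polygon* is the interior of a finite union of closed dyadic cubes. An open set is *lower computable* if it is the union of a computable sequence of rational balls. Consider three conditions.

- **(L)** There is a lower computable domain $U\supset\Omega$ with $U\setminus\Omega$ polar.
- **(L′)** There is a computable sequence of polygons $V_k\subset B(0,2)$ with $\operatorname{cap}(V_k\setminus\Omega)\le2^{-k}$, such that each compact subset of $\Omega$ lies in all but finitely many $V_k$.
- **(C)** The number $\operatorname{cap}(\Gamma\cap B)$ is lower semicomputable, uniformly in the rational open ball $B$.

**Theorem 4.** *Let $\Omega$ be arbitrary and let $x_0\in\Omega$ be rational.*

*(a) The measure $\omega_{x_0}$ is computable if and only if (L′) and (C) hold.*

*(b) Harmonic measure is uniformly computable if and only if (L) and (C) hold. This is also equivalent to (L) together with computability of the single number $\mathbb E_{x_0}\tau$.*

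**Corollary 5.** *A regular domain with uniformly computable harmonic measure is lower computable. An arbitrary such domain is lower computable up to a polar set, and the polar set cannot be omitted.*

## 2. The mean exit time

Put $T(x)=\mathbb E_x\tau$. Optional stopping gives
$$d\,T(x)=\int|y|^2d\omega_x(y)-|x|^2=\mathbb E_x|W_\tau-x|^2, \tag{1}$$
so $T\le1$. For a stopping time $\sigma\le\tau$, Doob's inequality gives
$$\mathbb E\sup_{\sigma\le t\le\tau}|W_t-W_\sigma|^2\le4d\,\mathbb E(\tau-\sigma). \tag{2}$$
By the strong Markov property,
$$\eta_x(r)\le\sup\{T(y):y\in\Omega,\ \operatorname{dist}(y,\Omega^c)\le r\}. \tag{3}$$

## 3. Proofs of Theorem 1 and Corollary 2

We describe an exponentially long path by a short random seed, so that any one vertex can be computed quickly. The first vertex near the boundary can then be found with an NP oracle.

The construction combines Lévy's midpoint construction with the hashing idea of Nisan's generator [N]. Random access through a binary tree also appears in [GGN] and [LWCD], where it relies on cryptographic or heuristic generators. Here the guarantee is unconditional.

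### The paths

We may assume that $m$ is large. Put $h=2^{-6m}$ and $L=7m$, so that $2^L$ time steps of length $h$ fill $[0,2^m]$. Let
$$\Sigma=2^{-2m}\mathbb Z^d\cap[-2^{2m},2^{2m}]^d,$$
and let $[y]$ be the point of $\Sigma$ nearest to $y$, with a fixed rule for ties.

Let $R$ be a large constant multiple of $m$. Fix a polynomial-time map $\xi:\mathbb F_2^R\to\mathbb Q^d$ with the following property. For uniform $s$, the vector $\xi(s)$ can be coupled to lie within $2^{-3m}$ of a standard Gaussian vector, except with probability $2^{-9m}$. The Box–Muller formula evaluated with $O(m)$ digits gives such a map.

Choose independent uniformly random affine maps $\alpha_k,\beta_k:\mathbb F_2^R\to\mathbb F_2^R$ for $1\le k\le L$. For $a,b\in\Sigma$ and $s\in\mathbb F_2^R$, define a sequence $\gamma_k(a,b,s)$ of $2^k$ points. Set $\gamma_0(a,b,s)=(a)$ and
$$\gamma_k(a,b,s)=\gamma_{k-1}(a,z,\alpha_k(s))\ \text{ followed by }\ \gamma_{k-1}(z,b,\beta_k(s)),$$
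where
$$z=\Big[\tfrac12(a+b)+\tfrac12\sqrt{2^kh}\,\xi(s)\Big].$$
Any specified entry of $\gamma_L$ can be computed in polynomial time, by following one branch of the recursion.

The *ideal path* is defined by the same recursion with a fresh independent string at every node.

**Lemma 6.** *Fix $A\subset\Sigma$ and $a,b\in\Sigma$. Call the first entry of a path that lies in $A$ its outcome, with outcome $\bot$ if there is none. The laws of the outcomes of $\gamma_L(a,b,s)$, for uniform $s$, and of the ideal path differ in $\ell^1$ by at most $2^{L+1}|\Sigma|^32^{-R/2}$.*

*Proof.* Let $p_k(a,b)$ be the law of the outcome of $\gamma_k(a,b,s)$ with the affine maps held fixed. Let $q_k(a,b)$ be the corresponding ideal law, and put
$$\Delta_k=\max_{a,b}\|p_k(a,b)-q_k(a,b)\|_1.$$
Then $\Delta_0=0$.

Fix the maps of index less than $k$. Let $\tilde p_k(a,b)$ be the law obtained on replacing $\alpha_k(s),\beta_k(s)$ by two independent uniform strings. Given $s$, the two halves of the path are then independent, and their outcomes determine the outcome of the whole. Hence
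$$\|\tilde p_k(a,b)-q_k(a,b)\|_1\le2\Delta_{k-1}.$$

As $s$ varies, the random pairs $(\alpha_k(s),\beta_k(s))$ are uniform and pairwise independent. So each coordinate of $p_k(a,b)$ is an average of $2^R$ pairwise independent indicators. Its mean is the corresponding coordinate of $\tilde p_k(a,b)$, and its variance is at most $2^{-R}$.

Summing the expected deviations over $a$, $b$ and the $|\Sigma|+1$ outcomes gives
$$\mathbb E\Delta_k\le2\,\mathbb E\Delta_{k-1}+2|\Sigma|^32^{-R/2}.$$
The lemma follows by induction. ∎

Since $\log|\Sigma|=O(m)$, we can take $R=O(m)$ and make this bound at most $\delta$.

### The algorithm

The seed consists of the affine maps and two strings $s_0,s$. It has $O(m^3)$ bits. Put
$$\gamma=\gamma_L\big([x],[x+2^{m/2}\xi(s_0)],s\big),\qquad A=\{y\in\Sigma:\operatorname{dist}(y,P)\le(d+1)\delta\}.$$
Output the first entry $Y$ of $\gamma$ in $A$, or $x$ if there is none.

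Membership in $A$ takes $O(1)$ evaluations of the circuit. Thus "some entry of index at most $j$ lies in $A$" is an NP statement, and binary search finds $Y$.

### The error

All possible outputs lie in $[-3,3]^d$. By Lemma 6 we may therefore replace $\gamma$ by the ideal path $(X_j)_{0\le j<2^L}$, at a cost of $C\delta$.

The ideal path is Lévy's construction with rounding. Couple it to $W$ by coupling the Gaussian vector at each node. Outside an event of probability $C\delta$, all of the following hold.

1. Each of the $2^L$ Gaussian couplings succeeds.
2. We have $\tau<2^m$ and $\sup_{t\le2^m}|W_t|\le2^m$. This follows from the inequalities of Markov and Doob.
3. On each time step, $W$ moves by at most $\delta/2$. Indeed, the fourth moment bound gives a total failure probability of $2^L\cdot Ch^2\delta^{-4}=C\delta$.

Taking a midpoint does not increase the maximum of the endpoint errors, and each level adds at most $C2^{-2m}$. On the good event, therefore,
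$$|X_j-W_{jh}|\le C(L+1)2^{-2m}\le\delta/2\quad\text{for all }j.$$

For $j=\lfloor\tau/h\rfloor$ we get $|X_j-W_\tau|\le\delta$, so $X_j\in A$. Hence the first index $j_*$ with $X_{j_*}\in A$ satisfies $j_*h\le\tau$. Also
$$\operatorname{dist}(W_{j_*h},\Omega^c)\le(2d+2)\delta\le3d\delta,$$
so $j_*h\ge\sigma:=\tau_{3d\delta}$. Consequently
$$|X_{j_*}-W_\tau|\le\delta+2\sup_{\sigma\le t\le\tau}|W_t-W_\sigma|.$$
Now (2) gives the error bound in Theorem 1.

### Counting

Subtract a constant from $f$ and round, so that its values at the possible outputs become $\delta k(Y)$ with $k(Y)$ a nonnegative integer. The sum of $k(Y)$ over all seeds is the number of pairs (seed, $i$) with $0\le i<k(Y)$.

This counts the solutions of a $\mathrm P^{\mathrm{NP}}$ predicate. Toda and Watanabe [TW] proved that the solutions of any predicate in the polynomial hierarchy can be counted in $\mathrm{FP}^{\#\mathrm P}$. Theorem 1 follows. ∎

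### Proof of Corollary 2

For $m\ge\ell$, the grid points of $[-2,2]^d$ lying in the given cubes form a picture.

Suppose $y\in\Omega$ and $\operatorname{dist}(y,\Omega^c)\le r\le\rho\le2^{-\ell}$. A nearest boundary point lies in one of the cubes. At each dyadic scale between $r$ and $\rho$, Brownian motion has probability at least $c$ of hitting that cube. So it leaves $B(y,\rho)$ before time $\tau$ with probability at most $C(r/\rho)^c$, and
$$T(y)\le\rho^2+C(r/\rho)^c.$$
By (3), Theorem 1 with $m=O(n+\ell)$ gives $n$ digits.

For hardness, let $\Omega$ be a fixed cube centred at $x=0$. Harmonic measure has a smooth positive density near the centre of a face. Given a formula in $v$ variables, place $2^v$ disjoint congruent tent functions of radius $2^{-4v}$ on that face, within $2^{-2v}$ of its centre. Index them by the assignments.

Their integrals agree up to factors $1+O(2^{-2v})$. Let $f_1$ be the sum of all the tents, and $f_2$ the sum over the satisfying assignments. Then $O(v)$ digits of $\int f_1\,d\omega_0$ and $\int f_2\,d\omega_0$ determine the number of satisfying assignments. ∎

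## 4. Proof of Theorem 3

Write $\varrho(z)=\operatorname{dist}(z,\partial\Omega)$. Beurling's estimate [GM] states that
$$\mathbb P_z(W\text{ leaves }B(z,r)\text{ before }\tau)\le C(\varrho(z)/r)^{1/2}. \tag{4}$$
Integrating over $0<r<2$ and using (1) gives
$$\mathbb E_z|W_\tau-z|+T(z)\le C\varrho(z)^{1/2}. \tag{5}$$

### Part (a)

Put $u(w)=\int\log|y|\,d\omega_w(y)$ and $\Xi(w)=1/w-\int y^{-1}d\omega_w(y)$. Then
$$|\varphi(w)|=|w|e^{-u(w)},\qquad \Xi(w)=\varphi'(0)\Big(\frac1{\varphi(w)}-\overline{\varphi(w)}\Big). \tag{6}$$
Indeed, the functions $\log|w/\varphi|$ and $1/w-\varphi'(0)(1/\varphi-\overline\varphi)$ are bounded and harmonic in $\Omega$. Their boundary values are $\log|y|$ and $1/y$, because $|\varphi|\to1$ at the boundary.

Thus the conformal radius is $e^{u(0)}$, and $\varphi=|\varphi|\,\overline\Xi/|\Xi|$ away from $0$. Since $\varphi'(0)\ge1$, we have $|\Xi|\ge1-|\varphi|$. So an error $\varepsilon$ in the two integrals causes an error $C\varepsilon$ in $|\varphi|$ and $C\varepsilon/(1-|\varphi|)$ in $\varphi$.

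Both integrands have explicit Lipschitz extensions from $\{|y|\ge1/4\}$. By (3) and (5), $\eta_w(r)\le Cr^{1/2}$. Theorem 1 now gives (a).

### Part (b)

Let $\delta=1/N$, and let $f$ be one of these two Lipschitz functions. It suffices to compute $\int f\,d\omega_w$ within $C\delta^{1/2}$. We express it as a sum of polynomially many explicit products.

**A walk on disks.** For a half-open dyadic square $Q$, let $z_Q$ be its centre and $s_Q$ its side. Call $Q$ *free* if $s_Q\ge\delta$ and $\operatorname{dist}(z_Q,P)\ge10s_Q$. For $z\in\Omega$, let $Q(z)$ be the largest free square containing $z$. If there is none, let $Q(z)$ be the square of side $\delta$ containing $z$, and call it *terminal*.

On $\Omega$ we have $|\operatorname{dist}(z,P)-\varrho(z)|\le2\delta$. So $\varrho(z)\le13\delta$ if $Q(z)$ is terminal, and $7s_Q\le\varrho(z)\le24s_Q$ if $Q=Q(z)$ is free. In the free case, the closure of the disk $B_Q=B(z_Q,2s_Q)$ lies in $\Omega$. Its boundary meets $O(1)$ of our squares, all of size comparable to $s_Q$.

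Start $W$ at $Z_0=w$. Once it has reached $Z_i$, let $Z_{i+1}$ be its next exit point from $B_{Q(Z_i)}$. Stop at the first index $\nu$ for which $Q(Z_\nu)$ is terminal.

**Lemma 7.** $\mathbb P(\nu>t)\le C\delta^{-1/4}e^{-ct}$.

*Proof.* The argument is a discrete version of Ancona's strong barrier [A]. Let $n_s(z)$ be the expected number of steps taken from squares of side $s$, starting at $z$. Each such step takes expected time at least $s^2/2$, so $M=\sup_zn_s(z)$ is finite.

Start in a square of side $s$. By (4), for a large absolute constant $K$, the path leaves $B(z,Ks)$ before $\tau$ with probability at most $1/2$. Steps of size $s$ begun before it leaves this ball end before it leaves $B(z,(K+3)s)$. Their expected number is therefore at most $(K+3)^2$. The Markov property gives $M\le(K+3)^2+M/2$, so $M\le C$.

Applying (4) again yields $n_s(z)\le C\min\{1,(\varrho(z)/s)^{1/2}\}$. Summing over dyadic $s$,
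$$b(z):=\mathbb E_z\sum_{i<\nu}\varrho(Z_i)^{1/4}\le C\varrho(z)^{1/4}.$$
At nonterminal points, $b(z)=\varrho(z)^{1/4}+\mathbb E_zb(Z_1)$. Hence $\mathbb E_zb(Z_1)\le(1-c)b(z)$ and $b(z)\ge\delta^{1/4}$ there. At terminal points $b=0$. Iterate and apply Markov's inequality. ∎

Take $t=O(\log N)$ with $\mathbb P(\nu>t)\le\delta$. By (5),
$$\int f\,d\omega_w=\sum_{Q_0,\dots,Q_j} f(z_{Q_j})\,\mathbb P\big(Q(Z_i)=Q_i\text{ for }0\le i\le j\big)+O(\delta^{1/2}). \tag{7}$$
The sum runs over the at most $C^t$ itineraries with $j\le t$ that end at their first terminal square.

**Separating variables.** For $k\ge0$ put $e_{Q,k}(z)=((z-z_Q)/2s_Q)^k$ and $e_{Q,-k}=\overline{e_{Q,k}}$. Then $|e_{Q,k}|\le2^{-|k|}$ on $Q$. The Poisson kernel of $B_Q$ is $\sum_{k\in\mathbb Z}e_{Q,k}(z)e^{-ik\theta}$. Define
$$I(Q,k;Q',k')=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\,(\mathbf 1_{Q'}e_{Q',k'})(z_Q+2s_Qe^{i\theta})\,d\theta .$$
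With $k_j=0$, the probability in (7) equals
$$\sum_{k_0,\dots,k_{j-1}\in\mathbb Z}e_{Q_0,k_0}(w)\prod_{i<j}I(Q_i,k_i;Q_{i+1},k_{i+1}).$$

Each term has modulus at most $2^{-\sum|k_i|}$. Since $\sum_k2^{-|k|/2}<6$, the terms with $\sum|k_i|>D$ contribute at most $2^{-D/2}6^t$. For a suitable $D=O(\log N)$, discarding them in every itinerary changes (7) by $O(\delta)$.

**The circuit.** Each remaining term has a code of $O(\log N)$ bits. Use $O(1)$ bits for each square relative to the preceding one, and write the $k_i$ in signed unary. So there are $N^{O(1)}$ terms, and we evaluate them in parallel.

Iterated addition, iterated multiplication and division are in uniform $\mathrm{TC}^0$ [HAB]. Hence so is evaluation of the elementary functions needed here, by Taylor series.

- The squares are recovered from a code by iterated sums.
- Whether a square is free is a conjunction over the pixels, so the itinerary can be validated in constant depth.
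- Each integrand in $I$ has $O(1)$ jumps, and derivative $O(\log N)$ elsewhere. A Riemann sum of polynomial length therefore gives any prescribed inverse polynomial accuracy.

One iterated product per term and one final sum compute (7). Formula (6) then gives (b).

### Part (c)

We encode a quantified Boolean formula with $v$ variables by planar wiring, as in hardness proofs for grid reachability [ABCDR]. Expand it into a complete binary AND/OR tree of depth $v$.

For each node of height $k$ we build a gadget from unit grid edges in $[0,l_k]\times[-2^k,2^k]$, where $l_k=5\cdot2^k-3$. Its input is $(0,0)$, its true output is $(l_k,2^k)$, and its false output is $(l_k,-2^k)$. It consists of two disjoint trees, one containing each output. The input belongs to the tree that indicates the value of the node.

At a leaf, use the edges $(0,0)$–$(1,0)$ and $(1,\pm1)$–$(2,\pm1)$. Join $(1,0)$ to $(1,1)$ if the leaf is true, and to $(1,-1)$ otherwise.

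At an AND node of height $k+1$, write $l=l_k$ and $a=2^k$. Place the inputs of its two children at $(0,0)$ and $(l+1,a)$, and add four wires:

- from the first true output to the second input;
- from the second true output horizontally to $(2l+3,2a)$;
- from the second false output through $(2l+2,0)$ and $(2l+2,-2a)$ to $(2l+3,-2a)$;
- from the first false output horizontally to $(2l+2,-a)$, where it joins the preceding wire.

There are no crossings, and the stated properties are preserved. At an OR node use the mirror-image wiring, with the second input at $(l+1,-a)$. Whether a given edge is present can be decided in polynomial time by descending the recursion.

Attach the two final outputs symmetrically to the left side of an open square of side $16\cdot2^v$. Thicken the wires to open corridors of width $1/2$, and rescale so that the square becomes $S=(-\frac12,\frac12)^2$. The result is a simply connected voxel domain in the unit disk. Its two corridor mouths are at $p_\pm=-\frac12\pm\frac i{16}$. Let $w$ be the input point.

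As $v\to\infty$, along any sequence of formulas, these domains converge to $S$ in the Carathéodory sense. So $\varphi\to\varphi_S$ locally uniformly in $S$, where $\varphi_S$ is the Riemann map of $S$.

Beurling's estimate also gives $\operatorname{diam}\varphi(E)\le C(\operatorname{diam}E)^{1/2}$ for connected $E\subset\Omega$. Apply this to a mouth together with a short segment leading into $S$. It shows that the image of the mouth shrinks to $\varphi_S(p_\pm)$. The mouth is a crosscut separating its tree from $0$, so the image of the whole tree shrinks to the same point.

The points $\varphi_S(p_\pm)$ are distinct and do not depend on $v$. For large $v$, a constant number of digits of $\varphi(w)$ therefore decides the formula. ∎

## 5. Proofs of Theorem 4 and Corollary 5

### Potential theory

Let $G$ be the Green function of $\mathbb B$, normalized so that $-\Delta G\mu=\mu$. Write $\mathcal E(\mu)=\iint G\,d\mu\,d\mu$, and give $H^1_0(\mathbb B)$ the Dirichlet norm. We use quasicontinuous Borel representatives, and "q.e." means outside a polar set. The following facts are classical; see [D] and [AH, Ch. 6].

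**(P1)** A Borel set $E$ is not thin at $y$ if and only if Brownian motion from $y$ almost surely visits $E$ at arbitrarily small positive times. The points of $E$ where $E$ is thin form a polar set. Brownian motion does not hit polar sets at positive times. A relatively closed polar set does not disconnect a domain.

**(P2)** (Wiener's criterion.) A Borel set $E\subset B(0,2)$ is not thin at $y$ if and only if $\sum_j2^{j(d-2)}\operatorname{cap}(E\cap B(y,2^{-j}))=\infty$.

**(P3)** Harmonic measure is carried by the fine boundary: $\omega_x(\Gamma)=1$.

**(P4)** We have $\operatorname{cap}E=\inf\{\|u\|^2:u\ge1\text{ q.e. on }E\}$. If $u\ge1$ on $E$, then $u\ge1$ at q.e. point where $E$ is not thin. If $\mu$ has finite energy, then $\langle u,G\mu\rangle=\int u\,d\mu$ and $\|G\mu\|^2=\mathcal E(\mu)$.

Write $\omega=\omega_{x_0}$. The function $g=G(x_0,\cdot)-G\omega$ is the Green function of $\Omega$. It is positive in $\Omega$ and vanishes q.e. outside. Integrating against $\omega$ gives
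$$\mathcal E(\omega)=\int G(x_0,y)\,d\omega(y). \tag{8}$$
The integrand is smooth near $\partial\Omega$. So **if $\omega$ is computable, then its energy is computable**, whereas the energy of a general computable measure is only lower semicomputable.

The next lemma recovers capacity from harmonic measure.

**Lemma 8.** *For every open ball $B$,*
$$\operatorname{cap}(\Gamma\cap B)=\sup_{0\le f\in C_c(B)}J(f),\qquad\text{where } J(f)=2\int f\,d\omega-\mathcal E(f\omega).$$

*Proof.* Call the supremum $S$. If $u\ge1$ q.e. on $\Gamma\cap B$, then (P3) and (P4) give
$$J(f)\le2\langle u,G(f\omega)\rangle-\|G(f\omega)\|^2\le\|u\|^2.$$
So $S\le\operatorname{cap}(\Gamma\cap B)<\infty$.

For the reverse inequality, take $f_k$ with $J(f_k)\to S$, and put $u_k=G(f_k\omega)$. The identity
$$J\big(\tfrac12(f_k+f_l)\big)=\tfrac12\big(J(f_k)+J(f_l)\big)+\tfrac14\|u_k-u_l\|^2$$
shows that $u_k$ converges to some $u$.

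Pass to the limit in $J(tf_k)\le S$ and differentiate at $t=1$. This gives $\|u\|^2=S$. Next pass to the limit in $J(f_k+tf)\le S$ and let $t\downarrow0$. This gives $\int f\,d\omega\le\int uf\,d\omega$ for all admissible $f$.

Hence the set $E=\{y\in\partial\Omega\cap B:u(y)\ge1\}$ satisfies $\omega(B\setminus E)=0$. By Harnack's inequality, $\omega_z(B\setminus E)=0$ for every $z\in\Omega$.

At q.e. $y\in\Gamma\cap B$, neither $\Omega$ nor $\Omega^c$ is thin. Brownian motion from such a point visits both sets at arbitrarily small positive times. So there are arbitrarily small times $t>0$, each of which is the first exit from $\Omega$ after a rational time spent in $\Omega$. By the Markov property, almost surely none of these exits occurs in $B\setminus E$. For small $t$ they occur in $B$, and hence in $E$.

Thus $E$ is not thin at $y$. By (P4), $u\ge1$ q.e. on $\Gamma\cap B$, and $\operatorname{cap}(\Gamma\cap B)\le\|u\|^2=S$. ∎

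### Necessity in (a)

Assume that $\omega$ is computable.

**Condition (C).** For a computable continuous $f$ with $0\le f\le1$,
$$\mathcal E(\omega)-\mathcal E(f\omega)=\iint G(y,z)\big(1-f(y)f(z)\big)\,d\omega(y)\,d\omega(z).$$
Truncating $G$ shows that the right side is lower semicomputable, uniformly in $f$. By (8), $J(\lambda f)$ is then lower semicomputable for rational $\lambda\ge0$.

The functional $J$ is continuous in the supremum norm. So the supremum in Lemma 8 may be taken over rational piecewise linear functions with compact support in $B$. This proves (C).

**Condition (L′).** Let $\omega^\varepsilon$ be the convolution of $\omega$ with the uniform probability measure on $B(0,\varepsilon)$, for rational $0<\varepsilon<1$. The function $G\omega^\varepsilon$ is computable and continuous, and $G\omega^\varepsilon\le G\omega$ by superharmonicity. Hence
$$g_\varepsilon:=G(x_0,\cdot)-G\omega^\varepsilon\ge g.$$
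Moreover,
$$\|g_\varepsilon-g\|^2=\mathcal E(\omega)-2\int G\omega^\varepsilon\,d\omega+\mathcal E(\omega^\varepsilon).$$
This number is computable by (8). It tends to $0$ with $\varepsilon$, because $\omega$ has finite energy and compact support in $\mathbb B$.

Given $k$, put $\lambda=2^{-k}$ and search for $\varepsilon$ with $\|g_\varepsilon-g\|^2<\lambda^3$. Compute a polygon $V_k\subset B(0,2)$ such that
$$\{y:|y|\le1,\ g_\varepsilon(y)\ge2\lambda\}\subset V_k\subset\{g_\varepsilon>\lambda\}.$$
Each compact subset of $\Omega$ lies in $V_k$ for all large $k$, because $g_\varepsilon\ge g>0$ in $\Omega$. On $V_k\setminus\Omega$ we have $(g_\varepsilon-g)/\lambda\ge1$ q.e., so $\operatorname{cap}(V_k\setminus\Omega)\le\lambda$. This proves (L′).

### Sufficiency in (a)

Assume (L′) and (C). We may suppose that every $V_k$ contains $x_0$. Let $\sigma_k$ be the exit time from $V_k$, and let $\mu_k$ be the law of $W_{\sigma_k}$. The measures $\mu_k$ are computable uniformly in $k$, by Corollary 2 after rescaling.

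Let $K$ be an integer bound for $G(x_0,\cdot)$ outside $\Omega$. If $\tau<\sigma_k$, then $W$ hits $V_k\setminus\Omega$ before leaving $\mathbb B$. Hence
$$\mathbb P(\tau<\sigma_k)\le K\operatorname{cap}(V_k\setminus\Omega)\le K2^{-k}. \tag{9}$$
Also $\min(\sigma_k,\tau)\to\tau$ almost surely. Therefore $\mu_k\to\omega$ weakly. It remains to recognize when $\mu_k$ is close to $\omega$.

Put
$$w_n(y)=\sum_{j>n}2^{j(d-2)}\operatorname{cap}\big(\Gamma\cap B(y,2^{-j})\big).$$
Let $|y|\le1$ and $r\le1/2$. The Green function of $B(y,2r)$ is at least $cr^{2-d}$ when both variables lie in $\overline{B(y,r)}$. Capacity relative to $B(y,2r)$ dominates $\operatorname{cap}$. So, from any point of $\partial B(y,r)$, Brownian motion hits $\Gamma$ before leaving $B(y,2r)$ with probability at least $cr^{2-d}\operatorname{cap}(\Gamma\cap B(y,r))$. Applying this at successive dyadic radii gives
$$\mathbb P_y\big(W\text{ leaves }B(y,2^{-n})\text{ before hitting }\Gamma\big)\le e^{-cw_n(y)}. \tag{10}$$

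The capacity of $\Gamma\cap B(y,r)$ is the supremum of $\operatorname{cap}(\Gamma\cap B)$ over rational balls $B$ compactly contained in $B(y,r)$. By (C), the sets $O_n=\{w_n>n\}$ are therefore open and lower computable, uniformly in $n$. By (P1)–(P3), $\omega(O_n)=1$, so $\mu_k(O_n)\to1$ as $k\to\infty$.

The numbers $\mu_k(O_n)$ are uniformly lower semicomputable. We can thus search for $k\ge n$ with $\mu_k(O_n)>1-2^{-n}$, and the search terminates. For this $k$, (9), (10) and the strong Markov property give
$$\mathbb P\big(|W_{\sigma_k}-W_\tau|>2^{-n}\big)\le(K+1)2^{-n}+e^{-cn}.$$
So $\omega$ is computable. This proves (a). ∎

### Part (b)

**Uniform computability implies (L) and (C).** Condition (C) follows from (a). By (1), a single oracle machine computes $T$ on $\Omega$.

Enumerate all of its finite halting computations which, at some precision $2^{-n}$, output a number $q>2^{-n}$. For each one, let $V$ be the set of points consistent with the oracle answers used. This is a finite intersection of rational open balls, and
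$$T\ge q-2^{-n}>0\quad\text{on }V\cap\Omega.$$
By (1), $T$ tends to $0$ at each regular boundary point. So $V\cap\partial\Omega$ consists of irregular points, and is polar. The sets $V$ cover $\Omega$, since $T>0$ there.

Let $U$ be the component of their union that contains $x_0$. It is lower computable, since we can enumerate chains of overlapping rational balls starting at $x_0$. It contains $\Omega$, and $U\cap\partial\Omega$ is polar. By (P1), $U\setminus\partial\Omega$ is connected, so it equals $\Omega$. This proves (L).

**(L) and (C) imply that $T(x_0)$ is computable.** Under (L), there is a computable increasing sequence of connected polygons $U_k\ni x_0$ with union $U$. It satisfies (L′). Now apply (a) and (1).

**(L) and computability of $T(x_0)$ imply uniform computability.** From a point of $\Omega$, the exit times from $U$ and $\Omega$ agree almost surely. So we may replace $\Omega$ by $U$. Let $T_k$ be the mean exit time from $U_k$. Then $T-T_k$ is nonnegative and harmonic in $U_k$, and tends to $0$ as $k\to\infty$.

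Given an oracle for $x$, find $k$ with $x\in U_k$. Using a chain of balls, compute a Harnack constant $H$ for the pair $x,x_0$ in $U_k$. For $l\ge k$,
$$0\le T(x)-T_l(x)\le H\big(T(x_0)-T_l(x_0)\big).$$
The right side is computable, so we can find $l$ that makes it smaller than any given $\varepsilon$. By (2), the harmonic measures of $U_l$ and $U$ at $x$ then differ by at most $2\sqrt{d\varepsilon}$ on 1-Lipschitz functions.

The harmonic measure of $U_l$ is computable uniformly in $l$ and $x$, by Corollary 2 and interior gradient estimates. This proves (b). ∎

### Proof of Corollary 5

Uniform computability gives (L). Every point of $U\setminus\Omega$ is a boundary point of $\Omega$ near which $\Omega^c$ is polar, so it is irregular. If $\Omega$ is regular, then $U=\Omega$.

For the last assertion, remove from the unit ball a non-computable point $p$ with $|p|<1/2$. Harmonic measure is unchanged, so it is uniformly computable. If this domain were lower computable, we could enumerate its balls until the uncovered part of $\overline{B(0,1/2)}$ had arbitrarily small diameter. That would compute $p$. ∎

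**Scope.** The dimension is fixed in all the complexity bounds. The $\mathrm{TC}^0$ bound is proved only for simply connected planar domains. I do not know whether it holds for arbitrary bitmaps in dimension three.
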